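\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\les}{\lesssim}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\UG}{\mathcal U_G}
\newcommand{\BR}{\mathcal B}
\newcommand{\BC}{\mathbb B}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\DS}{\Delta_\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
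\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rare event asymptotics in proportional dimension]{Rare event asymptotics in dimensions proportional to the rarity parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability of a rare event $D\subset\R^{d+1}$ under a density proportional to $e^{-\la z}$ is governed by a Laplace-type integral whose exponent is minimized on $\pa D$. Katsevich and Katsevich expanded this integral for $d^2\ll\la$. For an interior minimum they later reached $d^{N+1}\ll\la^N$, with the order $N$ fixed. We prove that, for analytic data, the expansion of the logarithm of the integral has remainder at most $d\,(C(d+N)/\la)^N$, where $C$ depends on neither $d$ nor $N$. The Taylor coefficients at the most likely point of $D$ therefore give the integral with relative error exponentially small in $\la$, for all $d\le c\la$. The bound and this range of $d$ are optimal up to the constants. For finitely smooth data we prove a fixed-order version, from which the earlier boundary expansion follows. In both results $d$ can be replaced by an effective dimension. We apply them to Gaussian probabilities, and we construct an approximation to the conditional law on the rare event which is equally accurate in total variation.
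\end{abstract}

\maketitle

\section{Introduction}

Failure probabilities in engineering and posterior tail probabilities in statistics often have the form $\pi(D)$, where $\pi(u)\propto e^{-\la z(u)}$ is a density on $\R^{d+1}$, the parameter $\la$ is large, and $D$ lies away from the mode. The minimizer of $z$ over $D$, called the \emph{instanton}, then typically lies on $\pa D$. We place it at the origin and ask how large $d$ may be if the Taylor coefficients there are to determine
\begin{enumerate}
\item the integral $\int_De^{-\la z(u)}\dd u$, with small relative error,
\item the conditional expectations $\int g\dd\pi|_D$, and
\item the conditional law $\pi|_D$.
\end{enumerate}

For fixed $d$ the expansions are classical \cite{BH,Breitung}. The first result for growing $d$ is due to Katsevich and Katsevich \cite{KK25}, who build on \cite{K24}. Normalize $\|\nabla z(0)\|=1$, let $H$ be the Hessian of $z|_{\pa D}$ at the instanton, and put
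\begin{equation}\label{Zdef}
\CZ=\frac{(2\pi/\la)^{d/2}e^{-\la z(0)}}{\la\sqrt{\det H}}.
\end{equation}
Their main result \cite[Proposition 3.1]{KK25} states that
\begin{equation}\label{old}
\int_Dg(u)e^{-\la z(u)}\dd u=\CZ\Big(\sum_{m=0}^{N-1}a_m(d^2/\la)^m+\mathcal O\big((d^2/\la)^N\big)\Big),
\end{equation}
with bounded $a_m$. They show by example that an additive expansion of this kind needs $d^2\ll\la$.

Shun and McCullagh \cite{SM} observed that in high dimensions it is better to expand the logarithm. For integrals over $\R^d$ with an \emph{interior} minimum, this was made rigorous in \cite{KK26}. There the remainder of order $N$ is $\mathcal O(d^{N+1}/\la^N)$ for each fixed $N$, with extra logarithmic factors if $d\les\log\la$. This covers $d\le\la^{1-\delta}$ for every $\delta>0$, and it is the widest range we know of for a general exponent. It stops short of the \emph{concentration threshold} $d=o(\la)$, past which the mass no longer collapses onto the minimizer. In \cite{KK26} this threshold is regarded as the natural limit for expansions built from derivatives at one point.

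We show that for analytic data the expansion remains valid past the threshold, both for boundary minima and for interior ones.

\subsection{Summary of results}
Write $u=(x,t)\in\R^d\times\R$, let $t=\phi(x)$ describe $\pa D$ near the instanton, and put $w(x,y)=z(x,\phi(x)+y)$. As in \cite{KK25}, we assume that $z$ grows at least linearly at infinity.
\begin{enumerate}[label=\arabic*.]
\item \textbf{Expansion uniform in the dimension and the order.} Suppose $w$ is analytic, with operator norms of $\nabla_x^\ell\pa_y^jw(0)$ at most $K^{\ell+j}\ell!j!$. Theorem~\ref{thm:main} states that
\begin{equation}\label{intro:main}
\int_De^{-\la z(u)}\dd u=\CZ\exp\Big(\sum_{k=1}^{N-1}b_k\la^{-k}+\Rem_N\Big),\qquad|\Rem_N|\le d\Big(\frac{C(d+N)}\la\Big)^N,
\end{equation}
whenever $\la\ge C(d+N)$. The constant $C$ is independent of $d$, $N$ and $\la$, and the $b_k$ come from an explicit recursion. Conditional expectations have a similar expansion, without the factor $d$ in front of the remainder.
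\item \textbf{Proportional regime.} If $d\le c\la$ for a small constant $c$, then $\mathcal O(\log(d/\delta))$ terms give relative error $\delta$, down to $\delta$ exponentially small in $\la$ (Corollary~\ref{cor:prop}).
\item \textbf{Finite smoothness.} Suppose the derivative bounds of \cite{KK25} hold with a number $\kappa\in[1,d]$ in place of $d$. Then $|\Rem_N|\les(d^2/\la)(\kappa d/\la)^{N-1}$ for fixed $N$ (Theorem~\ref{thm:smooth}). The case $\kappa=d$ gives back \eqref{old}. The case $\kappa=1$ gives $d^{N+1}/\la^N$.
\item \textbf{Effective dimension.} In these bounds $d$ can be replaced by a trace $p\le d$, which discounts the directions in which the problem is nearly Gaussian. The ambient dimension is then unrestricted. A special case confirms a conjecture in \cite[Example 4.7]{KK25}.
\item \textbf{Lower bounds.} For the Gaussian measure of the region above a paraboloid, $|b_k|\ge d((d+k)/64)^k$ for all $d$ and $k$. Moreover, for $d\ge2\la$, two events which agree near the instanton can have probabilities that differ by a factor exponential in $d$ (Proposition~\ref{prop:lb}).
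\item \textbf{Approximation to $\pi|_D$.} We apply a polynomial map to a Gaussian vector in $\R^{d+2}$ and then project to $\R^{d+1}$. The total variation distance from the resulting law to $\pi|_D$ obeys the bound in \eqref{intro:main} (Theorem~\ref{thm:TV}).
\end{enumerate}

\subsection{Significance}
The results identify the range of dimensions, up to a constant factor, in which data at the instanton determine a rare event probability. When $d/\la$ is a small constant, $\pi|_D$ lives at a distance of order $\sqrt{d/\la}$ from the instanton, and this distance does not tend to zero. It suffices that it be small compared with the radius of analyticity. In this regime each term $b_k\la^{-k}$ can be of order $d$. The number of terms must then grow with $d$, which is why uniformity in $N$ is needed. We have not tried to optimize $c$, and the value produced by the proof is very small.

The uniformity comes from one estimate. At distance $\delta$ from the boundary of a complex Euclidean ball, a bounded holomorphic function has second derivatives of size $\delta^{-2}$. Its Laplacian, however, has size only $d\delta^{-1}+\delta^{-2}$ (Lemma~\ref{lma:cauchy}). So $d^{-1}\Delta$ acts like an operator of first order during the first $d$ steps of an iteration. This lets us run a Cauchy--Kovalevskaya argument on the equation satisfied by the logarithm of a Gaussian convolution.

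\subsection{Related work}
The setting and the flattening of the boundary are taken from \cite{KK25}. Logarithmic expansions with dimension-dependent remainders, and sampling by polynomial maps, appear at fixed order in \cite{KK26}. Our effective dimension is modeled on the one used for the Laplace approximation in \cite{Spok,KS}. The recent papers \cite{WKT,LRSS} analyze importance sampling for Gaussian rare events with proposals based on the quadratic approximation of $\pa D$. They do not pursue higher-order expansions.

Several of our tools are borrowed. The equation just mentioned is Polchinski's \cite{Pol,BBD}, and Brydges and Kennedy \cite{BK} used it with a majorant argument to prove convergence of Mayer expansions. We use Nagumo's norms as in \cite{Walter}. The gain in Cauchy's estimate along complex tangential directions is classical \cite{Rudin}. Our change of variables is an approximate form of the heat flow transport of Kim and Milman \cite{KM}.

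Dimension-uniform expansions are known under other structural hypotheses. Examples are Sj\"ostrand's WKB constructions for potentials holomorphic on polydiscs \cite{Sj}, Borel summability for quartic vector models \cite{FGPV}, and Barvinok's algorithms for exponents that are sums of functions with limited dependencies \cite{Barv}. We assume only bounds on Euclidean operator norms, with no symmetry or sparsity.

\subsection*{Organization}
Section~\ref{sec:not} fixes the setting and defines the coefficients. The expansions are stated in Section~\ref{sec:main}. Section~\ref{sec:gauss} treats Gaussian probabilities and lower bounds, and Section~\ref{sec:sample} treats sampling. The main proofs are in Section~\ref{sec:proofs}, and the appendices contain the remaining ones.

\section{Notation, assumptions, and problem setting}\label{sec:not}

\subsection{Notation}
Throughout, $d\ge1$ and $\la\ge1$. For a $d\times d$ matrix $G\succ0$, let
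\[
\|x\|_G^2=x^\top Gx,\qquad\|(x,t)\|_{G,1}^2=\|x\|_G^2+t^2,\qquad\UG(r)=\{x\in\R^d:\|x\|_G\le r\}.
\]
For a symmetric $\ell$-linear form $A$, the norm $\|A\|_G$ is the supremum of $|\langle A,v_1\otimes\dots\otimes v_\ell\rangle|$ over $v_i\in\UG(1)$. One may take all $v_i$ equal \cite{ZLQ}. For $\ell=0$ it is the absolute value.

We write $|\zeta|$ for the Hermitian norm on $\mathbb C^{d+2}$. The open balls of radius $r$ about the origin in $\mathbb C^{d+2}$ and $\R^{d+2}$ are $\BC(r)$ and $\BR(r)$. Transposes never involve conjugation. The even part of a function is $f^{\ev}(\zeta)=\frac12(f(\zeta)+f(-\zeta))$. The symbol $\#$ denotes pushforward, and $\TV(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. The positive constants $C,c$ and those implied by $\les$ may change from line to line. Their dependence is specified in each statement.

\subsection{Assumptions and problem setting}
Let $D\subset\R^{d+1}$ be closed with $0\in\pa D$, and let $z,g$ be real Borel functions on $D$ with $|g|\le1$. Let $\pi|_D$ be the probability measure on $D$ with density proportional to $e^{-\la z}$.

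\begin{assumption}[Local geometry]\label{A1}
There are $G\succ0$, $\rho_0>0$ and $\phi\in C^2(\UG(\rho_0))$ such that
\begin{enumerate}[label=1.\arabic*.]
\item $z$ is $C^2$ near $0$, $\nabla z(0)=(0_d,1)$, $\phi(0)=0$ and $\nabla\phi(0)=0$;
\item the map $\Phi(x,y)=(x,\phi(x)+y)$ satisfies
\[
\Phi(\UG(\rho_0)\times[0,\rho_0])\subseteq D\cap(\UG(\rho_0)\times\R)\subseteq\Phi(\UG(\rho_0)\times[0,\infty));
\]
\item $H:=\nabla_x^2z(0)+\nabla^2\phi(0)\succeq G$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Growth]\label{A2}
Let $\bar z(x,t)=z(x,t)-z(0)-\frac12x^\top(H-G)x$. There are $\rho_1\in(0,\rho_0]$, $s>0$ and $c_0\in(0,1]$ such that, for $u=(x,t)\in D$,
\begin{alignat}{2}
\bar z(u)&\ge s\|u\|_{G,1}&&\text{if }\|u\|_{G,1}>\rho_1,\label{far}\\
\bar z(u)&\ge c_0\big(\tfrac12\|x\|_G^2+t-\phi(x)\big)\qquad&&\text{if }\|u\|_{G,1}\le\rho_1.\label{near}
\end{alignat}
\end{assumption}

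We define the \emph{effective dimension} $p$ and the scale $\e$ by
\[
p=\max\{1,\Tr(H^{-1}G)\}\le d,\qquad\e=\sqrt{p/\la}.
\]

\begin{remark}[The matrix $G$]
The basic choice is $G=H$. Then $p=d$, $\bar z=z-z(0)$, and we are in the setting of \cite{KK25}. Condition \eqref{far} is their Assumption 2. Condition \eqref{near} is the form in which their constant $C_{\min}=c_0$ is used in the proof of \cite[Lemma A.1]{KK25}. A smaller $G$ lowers $p$ but strengthens the hypotheses, since derivatives will be measured in $\|\cdot\|_G$.
\end{remark}

Let $w=z\circ\Phi$ and $q=g\circ\Phi$. Half the squared length of a planar Gaussian vector is exponentially distributed. We use this fact to turn the boundary minimum into an interior one.

\begin{definition}[Lifted problem]
For $\zeta=(\bar x,\xi)\in\R^d\times\R^2$ put $x=G^{-1/2}\bar x$ and $y=\frac12(\xi_1^2+\xi_2^2)$, and let
\[
\Psi(\zeta)=\Phi(x,y),\qquad V(\zeta)=w(x,y)-w(0)-\tfrac12x^\top Hx-y,\qquad Q(\zeta)=q(x,y).
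\]
Let $\Sigma=\operatorname{diag}(G^{1/2}H^{-1}G^{1/2},I_2)$, $\gamma=\mathcal N(0,\la^{-1}\Sigma)$, $\nu=\Tr\Sigma$ and $\DS f=\Tr(\Sigma\nabla^2f)$.
\end{definition}

We have $0\prec\Sigma\preceq I$, $p\le\nu\le3p$ and $|\zeta|^2=\|x\|_G^2+2y$. Under $\gamma$, the variables $x\sim\mathcal N(0,(\la H)^{-1})$ and $y\sim\mathrm{Exp}(\la)$ are independent, and $\Phi$ preserves volume. Hence, for $r\le\min(1,\rho_0)$ and bounded Borel $f$,
\begin{equation}\label{lift}
\frac1\CZ\int_{D_r}fe^{-\la z}\dd u=\int_{\BR(r)}(f\circ\Psi)\,e^{-\la V}\dd\gamma,\qquad D_r:=\Psi(\BR(r))\subseteq D.
\end{equation}
The Taylor expansion of $V$ has no terms of degree below three. When the derivatives exist, its term of degree $m\ge3$ is
\begin{equation}\label{Vm}
V_m(\zeta)=\sum_{\ell+2j=m}\frac1{\ell!j!}\langle\nabla_x^\ell\pa_y^jw(0),x^{\otimes\ell}\rangle y^j.
\end{equation}
The terms $Q_m$, $m\ge0$, are given by the same formula with $q$ in place of $w$.

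\begin{definition}[Coefficients]\label{def:coef}
For a scalar variable $h$, define $F_j=\sum_{k=0}^jh^kF_{j,k}(\zeta)$ by
\begin{equation}\label{rec}
F_0=-V,\qquad F_j=\frac1{2j}\Big(h\DS F_{j-1}+\sum_{i=0}^{j-1}\nabla F_i^\top\Sigma\nabla F_{j-1-i}\Big),\quad j\ge1.
\end{equation}
Let $F_{j,k}^\theta$ be the same functions computed from $V-\theta Q$. We put
\[
b_k=\sum_{j=k+1}^{3k}F_{j,k+1}(0),\quad k\ge1,\qquad\qquad e_k=\frac{\mathrm d}{\mathrm d\theta}\Big|_{\theta=0}\sum_{j=k}^{3k}F^\theta_{j,k}(0),\quad k\ge0.
\]
\end{definition}

The ranges of summation are explained by a grading. Give $\zeta$ \emph{weight} one and $h$ weight two. By induction, each term in the Taylor expansion of $h^kF_{j,k}$ is multilinear in $j-k+1$ polynomials $V_{m_i}$, and is homogeneous of weight $2+\sum_i(m_i-2)$. A term that survives at $\zeta=0$ has weight $2k$. Since all $m_i\ge3$,
\begin{equation}\label{vanish}
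F_{j,k}(0)=0\quad\text{unless}\quad k\le j\le3k-3.
\end{equation}
The same count shows that the part of $F^\theta_{j,k}(0)$ linear in $\theta$ vanishes for $j>3k$. It also shows that $b_k$ and $e_k$ depend only on $V_3,\dots,V_{2k+2}$ and $Q_0,\dots,Q_{2k}$. For finitely smooth data we compute them from these polynomials. In particular $e_0=g(0)$.

\section{Main integral expansions}\label{sec:main}

A function is called analytic on a closed set if it extends to a real analytic function on a neighborhood of that set.

\begin{theorem}\label{thm:main}
Suppose Assumptions~\ref{A1} and~\ref{A2} hold, $w$ and $q$ are analytic on $\UG(\rho_0)\times[0,\rho_0]$, and for some $K\ge1$,
\begin{equation}\label{analytic}
\begin{aligned}
\|\nabla_x^\ell\pa_y^jw(0)\|_G&\le K^{\ell+j}\ell!\,j!,\qquad\ell+2j\ge3,\\
\|\nabla_x^\ell\pa_y^jq(0)\|_G&\le K^{\ell+j}\ell!\,j!,\qquad\ell+2j\ge1.
\end{aligned}
\end{equation}
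There is a constant $C$, depending only on $K,\rho_0,\rho_1,s,c_0$, with the following properties. For all $k\ge1$,
\begin{equation}\label{coefbd}
|b_k|\le p\,\big(C(p+k)\big)^k,\qquad|e_k|\le\big(C(p+k)\big)^k.
\end{equation}
For all $N\ge1$ and $\la\ge C(p+N)$,
\begin{equation}\label{expansion}
\int_De^{-\la z(u)}\dd u=\CZ\exp\Big(\sum_{k=1}^{N-1}b_k\la^{-k}+\Rem_N\Big),\qquad\int g\dd\pi|_D=\sum_{k=0}^{N-1}e_k\la^{-k}+\Rem_N^g,
\end{equation}
where
\begin{equation}\label{rembd}
|\Rem_N|\le p\Big(\frac{C(p+N)}\la\Big)^N,\qquad|\Rem^g_N|\le\Big(\frac{C(p+N)}\la\Big)^N.
\end{equation}
\end{theorem}

The product of the two formulas in \eqref{expansion} is an expansion of $\int_Dge^{-\la z}$. The function $g$ may vanish or change sign.

\begin{corollary}[Proportional regime]\label{cor:prop}
In Theorem~\ref{thm:main} let $c=1/(8C)$, and suppose $p\le c\la$. This holds in particular if $d\le c\la$. Then $|\Rem_N|\le p\,4^{-N}$ and $|\Rem_N^g|\le4^{-N}$ for all $1\le N\le c\la$. For $N=\lfloor c\la\rfloor$, both remainders are at most $2^{1-c\la}$ in absolute value.
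\end{corollary}
\begin{proof}
We have $C(p+N)/\la\le1/4$. If $N=\lfloor c\la\rfloor$, then also $p\le N+1\le2^N$.
\end{proof}

\begin{remark}[The condition \eqref{analytic}]
The condition says that the radius of analyticity does not shrink with $d$. It holds for polynomials of bounded degree whose coefficient tensors have bounded operator norms. For $G=I_d$ it also holds for sums $\sum_if_i(v_i^\top x)$ with $\sum_iv_iv_i^\top\preceq I_d$ and $|f_i^{(\ell)}(0)|\le K^\ell\ell!$, at all orders $\ell\ge2$. Indeed, $\sum_i|v_i^\top x|^\ell\le1$ for unit $x$.
\end{remark}

Our second result needs only finitely many derivatives, on a shrinking neighborhood of the instanton. Their norms may grow with the dimension.

\begin{theorem}\label{thm:smooth}
Let $N\ge1$, $K\ge1$ and $1\le\kappa\le p$, and suppose Assumptions~\ref{A1} and~\ref{A2} hold. Let $R\ge12/c_0+2(1+2N)(\log\la)/p$, and suppose $\e\le s$ and $R\e\le\min(\rho_0,2\rho_1)$. Suppose that on $\UG(R\e)\times[0,(R\e)^2)$ we have $w\in C^{2N+2}$, $q\in C^{2N}$, and
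\begin{equation}\label{smooth}
\begin{aligned}
|\pa_y^jw(x,y)|&\le K,&&2\le j\le N+1,\\
|\pa_y^jq(x,y)|&\le K,&&0\le j\le N,\\
\|\nabla_x^\ell\pa_y^jw(x,0)\|_G&\le K\kappa^{(\lceil\ell/2\rceil-2)_+},\quad&&\ell\ge1,\ \ 3\le\ell+2j\le2N+2,\\
\|\nabla_x^\ell\pa_y^jq(x,0)\|_G&\le K\kappa^{\lceil\ell/2\rceil},&&\ell\ge1,\ \ \ell+2j\le2N.
\end{aligned}
\end{equation}
There are $c,C$ depending only on $K$ and $N$ such that, if $R^2\kappa p/\la\le c$, then \eqref{expansion} holds with $|b_k|\le C\kappa^{k-1}p^{k+1}$ and $|e_k|\le C(\kappa p)^k$ for $1\le k<N$, and
\[
|\Rem_N|+|\Rem_N^g|\le C\,\frac{p^2}\la\Big(\frac{\kappa p}\la\Big)^{N-1}.
\]
\end{theorem}

\begin{remark}[Recovering \eqref{old}]
Take $G=H$ and $\kappa=p=d$. Then \eqref{smooth} is the derivative hypothesis of \cite[Proposition 3.1]{KK25}. That proposition also assumes $R^4d^2/\la\le C_R$, which implies our smallness condition once $d^2/\la\le c^2/C_R$. We obtain $|b_k|,|e_k|\les d^{2k}$ and remainders $\mathcal O((d^2/\la)^N)$. Expanding the exponential in \eqref{expansion} gives \eqref{old}. The coefficients agree because asymptotic expansions are unique at fixed $d$.

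To pass $d^2\ll\la$ one must take $\kappa\ll d$. Indeed, adding $\kappa^{k-1}\|x\|_H^{2k+2}$ to $w$ changes $b_k$ by $-\kappa^{k-1}d(d+2)\cdots(d+2k)$.
\end{remark}

\begin{remark}[Interior minima]
For $z(x,t)=f(x)+t$ and $D=\{t\ge0\}$ we have $\int_De^{-\la z}=\la^{-1}\int_{\R^d}e^{-\la f}$. Both theorems therefore cover interior minima, and so they apply to the normalizing constant of $\pi$ as well. Theorem~\ref{thm:smooth} with $\kappa=1$ and $G=H$ gives the rate of \cite{KK26} without logarithmic factors, although \cite{KK26} allows slower growth at infinity. For analytic $f$, Theorem~\ref{thm:main} extends that expansion to $d\le c\la$.
\end{remark}

\section{High-dimensional Gaussian probabilities}\label{sec:gauss}

Following \cite[Section 4]{KK25}, let $D_\la=\sqrt\la D+(0_d,\sqrt\la)$ and $z(x,t)=\frac12\|x\|^2+\frac12(t+1)^2$. Then
\[
P_\la(D):=\mathbb P\big(\mathcal N(0,I_{d+1})\in D_\la\big)=(\la/2\pi)^{(d+1)/2}\int_De^{-\la z(u)}\dd u,
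\]
and $H=I_d+B$ with $B=\nabla^2\phi(0)$.

\begin{proposition}\label{prop:gauss}
Suppose $D$ is star-shaped about $0$ and Assumption~\ref{A1} holds with some $G\succeq B$, for instance $G=H$. Suppose $\phi$ is analytic on $\UG(\rho_0)$ and $\|\nabla^\ell\phi(0)\|_G\le K^\ell\ell!$ for all $\ell\ge2$, where $K\ge1$. There is $C=C(K,\rho_0)$ such that, for all $N\ge1$ and $\la\ge C(p+N)$,
\begin{equation}\label{gaussexp}
P_\la(D)=\frac{e^{-\la/2}}{\sqrt{2\pi\la\det H}}\exp\Big(\sum_{k=1}^{N-1}b_k\la^{-k}+\Rem_N\Big),\qquad|\Rem_N|\le p\Big(\frac{C(p+N)}\la\Big)^N.
\end{equation}
\end{proposition}

The proofs and computations for this section are in Appendix~\ref{app:gauss}. In the next two examples $D=\{t\ge\phi(x)\}$ is convex and $K=\rho_0=1$, so all constants are absolute.

\begin{example}[Quartic boundary]\label{ex:quart}
Let $\phi(x)=\|x\|^4/24$, as in \cite[Example 4.6]{KK25}, and $G=H=I_d$. For $d\le c\la$, the choice $N=3$ gives
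\[
P_\la(D)=\frac{e^{-\la/2}}{\sqrt{2\pi\la}}\exp\Big(-\frac{d^2+2d+24}{24\la}+\frac{d(d+2)(d-3)+360}{144\la^2}+\mathcal O\Big(\frac{d^4}{\la^3}\Big)\Big).
\]
This is accurate for $d\ll\la^{3/4}$. With $N=\lceil\log\la\rceil$, the error tends to zero uniformly over $d\le c\la$.
\end{example}

\begin{example}[Quadratic boundaries]
Let $\phi(x)=\frac12x^\top Bx$ with $B\succ0$, and take $G=B$. Then \eqref{gaussexp} holds with $p=\max\{1,\Tr(B(I_d+B)^{-1})\}$. For $B=d^{-1}I_d$ we get $p=1$, so $|\Rem_1|\les1/\la$ for all $d$ once $\la\ge C$. This bound was proved for small $d/\la$ in \cite[Example 4.7]{KK25}, where the restriction was conjectured to be unnecessary.
\end{example}

We next show that neither the bounds nor the range $d\le c\la$ can be improved, apart from the constants.

\begin{proposition}[Lower bounds]\label{prop:lb}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $D=\{t\ge\frac12\|x\|^2\}$ and $G=H=2I_d$, so that $p=d$. Then $(-1)^kb_k\ge d((d+k)/64)^k$ for all $d,k\ge1$. Consequently, with $\Rem_N$ defined by the identity in \eqref{gaussexp},
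\begin{equation}\label{lb}
\max\big(|\Rem_N|,|\Rem_{N+1}|\big)\ge\frac d2\Big(\frac{d+N}{64\la}\Big)^N\qquad\text{for all }d,N,\la\ge1.
\end{equation}
\item The sets $D=\{t\ge0\}$ and $D'=D\cap\{\|x\|\le1\}$ satisfy the hypotheses of Proposition~\ref{prop:gauss} with $\phi=0$, $G=I_d$ and $K=\rho_0=1$. If $d\ge2\la$, then $P_\la(D')\le e^{-d/11}P_\la(D)$.
\end{enumerate}
\end{proposition}

The right side of \eqref{lb} is at least $\frac12e^{-24\la}$ for every $N$, so the exponential form of the error in Corollary~\ref{cor:prop} is also the right one.

\section{Sampling from the rare event}\label{sec:sample}

Let $F(\tau,\zeta)=\sum_j\tau^jF_j$, viewed as a formal power series in $(\zeta,h)$. By the grading, it has only terms of weight at least three, and its part of each weight is a polynomial in $(\tau,\zeta,h)$. Define formal series $S_\theta(\zeta,h)$ without constant term by
\begin{equation}\label{formalS}
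S_\theta=\int_0^\theta(\nabla F)\big(1-a^2,\ a(\zeta+\Sigma S_a)\big)\dd a,\qquad0\le\theta\le1.
\end{equation}
Since $\nabla F$ starts at weight two, the part of weight $m$ on the right involves only parts of $S_a$ of weight less than $m$. So \eqref{formalS} is a recursion in which each step integrates a polynomial. Let $S^{[N]}$ be the sum of the parts of $S_1$ of weight at most $2N$. For example,
\[
S^{[1]}=-\tfrac13\nabla V_3-\tfrac h3\nabla\DS V_3.
\]
Extend $\phi$ by zero outside $\UG(\rho_0)$, so that $\Psi$ is defined everywhere. Let $\hat\pi_N$ be the law of the output of the following procedure.
\begin{enumerate}
\item Draw $\zeta\sim\mathcal N(0,\la^{-1}\Sigma)$ in $\R^{d+2}$.
\item Compute $T^{[N]}(\zeta)=\zeta+\Sigma S^{[N]}(\zeta,1/\la)$.
\item Return $\Psi(T^{[N]}(\zeta))$.
\end{enumerate}

\begin{theorem}\label{thm:TV}
Under the hypotheses of Theorem~\ref{thm:main}, there is $C=C(K,\rho_0,\rho_1,s,c_0)$ such that, for all $N\ge1$ and $\la\ge C(p+N)$,
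\[
\TV(\pi|_D,\hat\pi_N)\le p\Big(\frac{C(p+N)}\la\Big)^N.
\]
\end{theorem}

\begin{remark}[Comparison]
The Gaussian--exponential approximation of \cite[Proposition 5.1]{KK25} has an error bound of order $d/\sqrt\la$. It is cheaper than ours, because it uses only the quadratic part of $\phi$, whereas step (3) evaluates $\phi$ itself. For interior minima and fixed $N$, polynomial maps with error $d^{N+1}/\la^N$ were constructed in \cite{KK26}.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

If $e^{\la U(\tau,\cdot)}$ is the convolution of $e^{-\la V}$ with $\mathcal N(0,\tau\la^{-1}\Sigma)$, then with $h=1/\la$,
\begin{equation}\label{HJ}
\pa_\tau U=\tfrac h2\DS U+\tfrac12\nabla U^\top\Sigma\nabla U,\qquad U(0,\cdot)=-V.
\end{equation}
The recursion \eqref{rec} solves this equation in powers of $\tau$, but the series generally diverges. In Section~\ref{sec:rec} we extract from it an approximate solution on a complex ball. In Section~\ref{sec:flow} we turn that solution into a change of variables and evaluate the local integral. The theorems then follow in Sections~\ref{sec:end} and~\ref{sec:TV}.

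For a real function $W$ on $\BR(r)$ we write
\[
Z(W,r)=\int_{\BR(r)}e^{-\la W}\dd\gamma,\qquad\mu_{W,r}=Z(W,r)^{-1}e^{-\la W}\mathbf 1_{\BR(r)}\gamma.
\]
We use two elementary facts. First, if $\sigma_i\in(0,1]$ are the eigenvalues of $\Sigma$ and $0\le a<1$, then
\begin{equation}\label{mgf}
\int e^{a\la|\zeta|^2/2}\dd\gamma=\prod_i(1-a\sigma_i)^{-1/2}\le e^{a\nu/(2-2a)},\qquad\text{so}\qquad\gamma(|\zeta|\ge r)\le e^{\nu/2-\la r^2/4}.
\end{equation}
Second, for a random variable $X\ge0$ and an integer $m\ge1$,
\begin{equation}\label{moment}
\E e^X\le e^a\quad\Longrightarrow\quad\E X^m\le(a+m)^m.
\end{equation}
This follows from $(X-a)_+^m\le m!\,e^{X-a}$ and Minkowski's inequality.

\subsection{An approximate solution of \eqref{HJ}}\label{sec:rec}
We fix the constants
\[
C_1=13440,\qquad\eta_1=10^{-5},\qquad\eta_0=\eta_1/2.
\]
In Lemmas~\ref{lma:coef}--\ref{lma:flow}, $V$ is any holomorphic function on $\BC(1)$ with $|V|\le\eta$, where $\eta>0$. It need not vanish at the origin.

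\begin{lemma}[Cauchy estimates]\label{lma:cauchy}
Let $r\ge1/2$ and $\delta>0$, and let $f$ be holomorphic on $\BC(r+\delta)$ with $|f|\le M$. Then on $\BC(r)$,
\[
|\nabla f|\le\frac M\delta,\qquad|\DS f|\le2M\Big(\frac\nu\delta+\frac4{\delta^2}\Big).
\]
\end{lemma}
\begin{proof}
Fix $\zeta\in\BC(r)$. Cauchy's estimate on discs of radius $\delta$ gives $|\pa_vf(\zeta)|\le M/\delta$ and $|\pa_v^2f(\zeta)|\le2M/\delta^2$ for every complex unit vector $v$. This proves the first bound.

Let $P$ be the orthogonal projection of $\R^{d+2}$ onto $\{\operatorname{Re}\zeta,\operatorname{Im}\zeta\}^\perp$. If $v$ is a unit vector in its range and $a\in\mathbb C$ has $|a|^2\le\delta$, then
\[
|\zeta+av|^2=|\zeta|^2+|a|^2<r^2+\delta\le(r+\delta)^2.
\]
For such $v$ we may use a disc of radius $\sqrt\delta$, and we get $|\pa_v^2f(\zeta)|\le2M/\delta$.

The matrix $P\Sigma P$ is positive semidefinite, has trace at most $\nu$, and has range inside that of $P$. Diagonalizing it gives $|\Tr(P\Sigma P\,\nabla^2f(\zeta))|\le2M\nu/\delta$. The real symmetric matrix $\Sigma-P\Sigma P=(I-P)\Sigma+P\Sigma(I-P)$ has rank at most four. Its norm is at most one, since it is a difference of two matrices between $0$ and $I$. It therefore contributes at most $8M/\delta^2$.
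\end{proof}

\begin{lemma}[Bounds for the recursion]\label{lma:coef}
For all $k,m\ge0$,
\[
\sup_{\BC(1/2)}|F_{k+m,k}|\le\eta\,(C_1\eta)^m\big(C_1(\nu+k)\big)^k.
\]
\end{lemma}
\begin{proof}
For $f$ holomorphic on $\BC(1)$ and an integer $n\ge0$, let $\|f\|_n=\sup_{0<\delta\le1/2}\delta^n\sup_{\BC(1-\delta)}|f|$. Apply Lemma~\ref{lma:cauchy} with $r=1-\delta$ and with $\delta/(n+1)$ in place of $\delta$. We may take $M=e\delta^{-n}\|f\|_n$, and we obtain
\begin{equation}\label{nagumo}
\|\nabla f\|_{n+1}\le e(n+1)\|f\|_n,\qquad\|\DS f\|_{n+2}\le2e(n+1)\big(\nu+4(n+1)\big)\|f\|_n.
\end{equation}
Fix $h\in\mathbb C$ and let $A_j=210(\eta+|h|(\nu+8j))$, which is nondecreasing in $j$. We claim that
\begin{equation}\label{ind}
\|F_j\|_{2j}\le\eta A_j^j(j+1)^{-3}.
\end{equation}
This is clear for $j=0$. Let $j\ge1$ and assume it for smaller indices. By \eqref{nagumo} and $j+1\le2j$,
\[
\frac{|h|}{2j}\|\DS F_{j-1}\|_{2j}\le2e|h|(\nu+8j)\frac{\eta A_j^{j-1}}{j^3}\le16e|h|(\nu+8j)\frac{\eta A_j^{j-1}}{(j+1)^3}.
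\]
Also $\|\nabla F_i\|_{2i+1}\le2e\eta A_j^i(i+1)^{-2}$ for $i<j$, and
\[
\sum_{i=0}^{j-1}\frac1{(i+1)^2(j-i)^2}=\frac1{(j+1)^2}\sum_{i=0}^{j-1}\Big(\frac1{i+1}+\frac1{j-i}\Big)^2\le\frac7{(j+1)^2}.
\]
Since $\|\Sigma\|\le1$, it follows that
\[
\frac1{2j}\sum_{i=0}^{j-1}\|\nabla F_i^\top\Sigma\nabla F_{j-1-i}\|_{2j}\le28e^2\eta\,\frac{\eta A_j^{j-1}}{(j+1)^3}.
\]
Both $16e$ and $28e^2$ are less than $210$, so \eqref{ind} follows from \eqref{rec}.

On the circle $|h|=\eta/(\nu+8j)$, \eqref{ind} gives $|F_j|\le\eta(1680\eta)^j$ on $\BC(1/2)$. Cauchy's estimate in $h$, with $j=k+m$, then gives
\[
|F_{k+m,k}|\le\eta^{m+1}1680^{k+m}(\nu+8k+8m)^k.
\]
To finish, use $(\nu+8k+8m)^k\le e^m(\nu+8k)^k$ and $C_1=8\cdot1680$.
\end{proof}

Suppose from now on that $\eta\le\eta_1$. By Lemma~\ref{lma:coef}, the series $U_k(\tau,\zeta)=\sum_{j\ge k}\tau^jF_{j,k}(\zeta)$ converges uniformly for $|\tau|\le2$ and $\zeta\in\BC(1/2)$, and
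\begin{equation}\label{Uk}
|U_k|\le2\eta\big(C_1(\nu+k)\big)^k\quad\text{on }[0,1]\times\BC(1/2).
\end{equation}
For $N\ge1$ and $h\in\mathbb C$ we define
\begin{equation}\label{Udef}
U=\sum_{k=0}^Nh^kU_k,\qquad\CR=\tfrac h2\DS U+\tfrac12\nabla U^\top\Sigma\nabla U-\pa_\tau U,\qquad\chi=C_1(\nu+N)|h|.
\end{equation}

\begin{lemma}[Residual]\label{lma:res}
We have $U(0,\cdot)=-V$, and $\CR$ is a polynomial in $h$ divisible by $h^{N+1}$. If $\chi\le1/2$, then on $[0,1]\times\BC(1/4)$,
\[
|U|\le4\eta,\qquad|\nabla U|\le16\eta,\qquad|\CR|\le(2\chi)^{N+1}.
\]
\end{lemma}
\begin{proof}
The first claim is immediate. Multiply \eqref{rec} by $j\tau^{j-1}$, take the coefficient of $h^k$, and sum over $j$. With $U_{-1}=0$, this gives $\pa_\tau U_k=\frac12\DS U_{k-1}+\frac12\sum_{i=0}^k\nabla U_i^\top\Sigma\nabla U_{k-i}$. Hence
\[
\CR=\tfrac12h^{N+1}\DS U_N+\tfrac12\sum_{i,k\le N,\ i+k>N}h^{i+k}\nabla U_i^\top\Sigma\nabla U_k.
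\]
By \eqref{Uk}, $|h^kU_k|\le2\eta\chi^k$ on $\BC(1/2)$ for $k\le N$. The ordinary Cauchy estimates give $|h^k\nabla U_k|\le8\eta\chi^k$ and $|h^N\DS U_N|\le64\nu\eta\chi^N$ on $\BC(1/4)$. The bounds on $U$ and $\nabla U$ follow by summation. Each value of $i+k>N$ occurs at most $N$ times, so
\[
|\CR|\le32\nu|h|\eta\chi^N+64\eta^2N\chi^{N+1}\le N\chi^{N+1}\le(2\chi)^{N+1}.\qedhere
\]
\end{proof}

\subsection{A change of variables and the local expansion}\label{sec:flow}
For a vector field $S(\zeta)$ with Jacobian matrix $\nabla S$, let
\begin{equation}\label{Edef}
\CE[S]=-V(\zeta+\Sigma S)-\zeta^\top S-\tfrac12S^\top\Sigma S+h\log\det(I+\Sigma\nabla S).
\end{equation}
Suppose $h=1/\la$, and $T=\zeta+\Sigma S$ is a real diffeomorphism with positive Jacobian from an open set into $\BR(1)$. Then for Borel subsets $A$ of its domain,
\begin{equation}\label{cov}
\int_{T(A)}e^{-\la V}\dd\gamma=\int_Ae^{\la\CE[S]}\dd\gamma.
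\end{equation}
We construct $S$ for which $\CE[S]$ is almost constant.

\begin{lemma}[Flow]\label{lma:flow}
For $\zeta\in\BC(1/8)$ and $\chi<1/2$, the equation
\begin{equation}\label{ode}
\pa_\theta S_\theta=(\nabla U)(1-\theta^2,\theta T_\theta),\qquad T_\theta=\zeta+\Sigma S_\theta,\qquad S_0=0,
\end{equation}
has a solution on $0\le\theta\le1$. It is holomorphic in $(\zeta,h)$, satisfies $|S_\theta|\le16\eta$, and
\begin{equation}\label{flowid}
\CE[S_1]=U(1,0)+\int_0^12\theta\,\CR(1-\theta^2,\theta T_\theta)\dd\theta,
\end{equation}
where the logarithm is continued along $\theta$. If $h$ is real and $V$ is real on $\BR(1)$, then $T_1$ is a diffeomorphism of $\BR(1/8)$ onto its image, with positive Jacobian, and $\BR(1/16)\subseteq T_1(\BR(1/8))\subseteq\BR(1/4)$.
\end{lemma}
\begin{proof}
While $T_\theta$ stays in $\BC(1/4)$, both $S_\theta$ and $T_\theta$ move at speed at most $16\eta<1/16$. This gives existence and the bound on $S_\theta$. Holomorphy and injectivity are standard properties of flows. Solving backward from a point of $\BR(1/16)$ gives a preimage in $\BR(1/8)$.

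By Liouville's formula, $\pa_\theta\log\det\nabla T_\theta=\theta\DS U$. Here and below, $U$ and its derivatives are evaluated at $(1-\theta^2,\theta T_\theta)$. Therefore
\begin{align*}
\pa_\theta\big(U-\tfrac12T_\theta^\top\Sigma^{-1}T_\theta+h\log\det\nabla T_\theta\big)
&=-2\theta\pa_\tau U+\nabla U^\top(T_\theta+\theta\Sigma\nabla U)-T_\theta^\top\nabla U+h\theta\DS U\\
&=2\theta\CR.
\end{align*}
Integrating over $[0,1]$ and using $U(0,\cdot)=-V$ gives \eqref{flowid}.
\end{proof}

The next proposition is the local form of both expansions. The even parts in it matter only for Theorem~\ref{thm:smooth}.

\begin{proposition}[Local expansion]\label{prop:local}
Let $V,Q$ be bounded and holomorphic on $\BC(r)$ and real on $\BR(r)$, with $V=\mathcal O(|\zeta|^3)$. Write $\|\cdot\|$ for the supremum over $\BC(r)$. Suppose $\|V\|\le\eta r^2$ with $0<\eta\le\eta_0$, and put
\[
\Lambda=r^2\la,\qquad\alpha=r^{-2}\|V^{\ev}\|+\eta^2,\qquad\alpha'=\|Q^{\ev}\|+\eta\|Q\|.
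\]
There are absolute constants $C,c$ such that, for $k\ge1$,
\begin{equation}\label{loc0}
|b_k|\le\alpha r^{-2k}\big(C(\nu+k)\big)^{k+1},\qquad|e_k|\le\alpha'r^{-2k}\big(C(\nu+k)\big)^k,
\end{equation}
and, for $N\ge1$ and $\Lambda\ge C(\nu+N)$,
\begin{align}
\Big|\log Z(V,r)-\sum_{k=1}^{N-1}b_k\la^{-k}\Big|&\le\alpha\Lambda\Big(\frac{C(\nu+N)}\Lambda\Big)^{N+1}+Ce^{-c\Lambda},\label{loc1}\\
\Big|\int Q\dd\mu_{V,r}-\sum_{k=0}^{N-1}e_k\la^{-k}\Big|&\le\alpha'\Big(\frac{C(\nu+N)}\Lambda\Big)^N+C\|Q\|e^{-c\Lambda}.\label{loc2}
\end{align}
\end{proposition}
\begin{proof}
Replace $V,Q,\la,h$ by $r^{-2}V(r\,\cdot)$, $Q(r\,\cdot)$, $r^2\la$, $r^{-2}h$. Then $F_j$ becomes $r^{-2}F_j(r\,\cdot)$, and $b_k,e_k$ are multiplied by $r^{2k}$. The left sides of \eqref{loc1} and \eqref{loc2} are unchanged. So we may assume $r=1$, and by linearity $\|Q\|=1$.

\emph{Coefficients.} Write $\beta_k(V)=U_k(1,0)=\sum_jF_{j,k}(0)$. By \eqref{vanish} and the sentence after it,
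\[
\beta_0(V)=\beta_1(V)=0,\qquad b_k=\beta_{k+1}(V),\qquad e_k=\pa_\theta\beta_k(V-\theta Q)|_{\theta=0}.
\]
Put $L_k=(C_1(\nu+k))^k$. The term $F_{k,k}(0)=-\DS^kV(0)/(2^kk!)$ is linear in $V$ and depends only on $V^{\ev}$. By Lemma~\ref{lma:coef} it is at most $\|V^{\ev}\|L_k$ in modulus, and the other terms sum to at most $2C_1\eta^2L_k$. Thus $|\beta_k(V)|\les\alpha L_k$.

For $V-\theta Q$, the term $j=k$ contributes at most $\|Q^{\ev}\|L_k$ to $e_k$. The sum of the other terms is holomorphic for $|\theta|<\eta$ and bounded there by $8C_1\eta^2L_k$. Its derivative at zero is thus at most $8C_1\eta L_k$. Hence $|e_k|\les\alpha'L_k$, and \eqref{loc0} follows.

\emph{The integral.} Suppose $\la\ge12C_1(\nu+N)$ and let $M=\lfloor\la/(12C_1)\rfloor\ge N$. Let $W$ be holomorphic on $\BC(1)$ and real on $\BR(1)$, with $\|W\|\le\eta_1$. Apply Lemmas~\ref{lma:res} and~\ref{lma:flow} to $W$, with $h=1/\la$ and with $M$ in place of $N$. Then $\chi\le1/6$, so $|\CE[S_1]-U(1,0)|\le3^{-M-1}$. By \eqref{cov},
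\[
e^{-\la U(1,0)}\int_{T_1(\BR(1/8))}e^{-\la W}\dd\gamma=e^\delta\gamma(\BR(1/8))\qquad\text{for some }|\delta|\le\la3^{-M-1}.
\]
The rest of $\BR(1)$ lies outside $\BR(1/16)$. By \eqref{mgf} and $|U|\le4\eta_1$, its contribution to $e^{-\la U(1,0)}Z(W,1)$ is at most $\exp(5\eta_1\la+\nu/2-\la/1024)\le e^{-\la/2000}$. The same bound holds for $1-\gamma(\BR(1/8))$. Therefore
\begin{equation}\label{opt}
\Big|\log Z(W,1)-\la\sum_{k=0}^M\beta_k(W)\la^{-k}\Big|\le Ce^{-c\la}.
\end{equation}
For $k<M$ we have $L_{k+1}/(\la L_k)\le eC_1(\nu+M)/\la\le1/2$. Hence
\begin{equation}\label{geom}
\sum_{k=n}^ML_k\la^{-k}\le2L_n\la^{-n},\qquad n\ge0.
\end{equation}
Now \eqref{loc1} follows from \eqref{opt} with $W=V$ and \eqref{geom} with $n=N+1$.

\emph{The expectation.} The function $\varphi(\theta)=\la^{-1}\log Z(V-\theta Q,1)$ is convex on $\R$, and $\varphi'(0)=\int Q\dd\mu_{V,1}$. The function $\psi(\theta)=\sum_{k\le M}\beta_k(V-\theta Q)\la^{-k}$ is holomorphic and bounded by $4\eta_1$ for $|\theta|<\eta_0$. By \eqref{opt}, $|\varphi-\psi|\le Ce^{-c\la}$ on $(-\eta_0,\eta_0)$. For $0<\theta\le\eta_0/2$, convexity gives
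\[
\frac{\varphi(0)-\varphi(-\theta)}\theta\le\varphi'(0)\le\frac{\varphi(\theta)-\varphi(0)}\theta,
\]
and so $|\varphi'(0)-\psi'(0)|\les\theta+\theta^{-1}e^{-c\la}$. Choose $\theta=\frac12\eta_0e^{-c\la/2}$. Since $\psi'(0)=\sum_{k\le M}e_k\la^{-k}$, \eqref{geom} with $n=N$ gives \eqref{loc2}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:smooth}}\label{sec:end}
We return to the functions $V,Q$ of Section~\ref{sec:not}. For $r\le\min(1,\rho_0)$ let $\CT(r)=\CZ^{-1}\int_{D\setminus D_r}e^{-\la z}\dd u$. By \eqref{lift},
\begin{equation}\label{glue}
\Big|\log\Big(\frac1\CZ\int_De^{-\la z}\dd u\Big)-\log Z(V,r)\Big|\le\frac{\CT(r)}{Z(V,r)},\qquad\TV(\pi|_D,\Psi\#\mu_{V,r})\le\frac{\CT(r)}{Z(V,r)}.
\end{equation}
The following two lemmas control this ratio. They are proved in Appendix~\ref{app:tail}.

\begin{lemma}[A priori bounds]\label{lma:apriori}
If $\la r^2>6p$ and $|W(\zeta)|\le|\zeta|^2/40$ on $\BR(r)$, then
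\[
Z(W,r)\ge\tfrac12e^{-p/5},\qquad\int e^{\la|\zeta|^2/5}\dd\mu_{W,r}\le2e^{2p}.
\]
\end{lemma}

\begin{lemma}[Tail]\label{lma:tail}
Under Assumptions~\ref{A1} and~\ref{A2}, if $\e\le s$ and $r\le\min(1,\rho_0)$, then
\[
\CT(r)\le4\sqrt\la\,16^pe^{-\la s\rho_1/2}+\exp\big(3p/c_0-\la c_0r^2/4\big).
\]
\end{lemma}

To bound \eqref{Vm} at complex $\zeta$, we split $x$ into real and imaginary parts. For a real symmetric $\ell$-linear form $A$, this gives
\begin{equation}\label{complex}
|\langle A,x^{\otimes\ell}\rangle y^j|\le\|A\|_G\,(\sqrt2|\zeta|)^\ell\,(|\zeta|^2/2)^j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{analytic} and \eqref{complex}, for $m\ge1$,
\[
|V_m(\zeta)|,\ |Q_m(\zeta)|\le(\sqrt2K|\zeta|)^m\sum_{j\ge0}(4K)^{-j}\le(2K|\zeta|)^m.
\]
Let $r=\min(\rho_0,\eta_0/(16K^3))$. The Taylor series of $V$ and $Q$ converge on $\BC(r)$, and by analyticity their sums agree with $V$ and $Q$ on $\BR(r)$. On $\BC(r)$ we have $|V|\le16K^3|\zeta|^3\le\eta_0|\zeta|^2$ and $|Q|\le2$. So Proposition~\ref{prop:local} applies with $\eta=\eta_0$ and $\alpha,\alpha'\le3$. If $\la\ge Cp$ with $C$ large, Lemmas~\ref{lma:apriori} and~\ref{lma:tail} give
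\begin{equation}\label{tailsmall}
\CT(r)/Z(V,r)\le e^{-c\la}.
\end{equation}
The bounds \eqref{coefbd} and \eqref{rembd} now follow from \eqref{loc0}--\eqref{loc2} and \eqref{glue}. Here we use $\nu\le3p$, $\nu+k\le3p\,2^k$, and $e^{-c\la}\le(N/(c\la))^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
All constants in this proof depend only on $K$ and $N$. Put $\delta_N=(p^2/\la)(\kappa p/\la)^{N-1}$, so that $\delta_N\ge(\kappa p/\la)^N\ge\la^{-N}$.

\emph{Step 1: a polynomial model.} Let $\tilde V=\sum_{m=3}^{2N+1}V_m$ and $\tilde Q=\sum_{m=0}^{2N-1}Q_m$. They have the same coefficients $b_k,e_k$ as $V,Q$ for $k<N$. By \eqref{smooth} and \eqref{complex}, $|V_m|\les\kappa^{\lceil m/2\rceil-2}|\zeta|^m$ and $|Q_m|\les\kappa^{\lceil m/2\rceil}|\zeta|^m$. Hence on $\BC(\kappa^{-1/2})$,
\begin{equation}\label{model}
|\tilde V|\les|\zeta|^3,\qquad|\tilde V^{\ev}|\les|\zeta|^4,\qquad|\tilde Q|\les\sqrt\kappa,\qquad|\tilde Q^{\ev}|\les1.
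\end{equation}
Expand $w$ in $y$ to degree $N$, and then each $\pa_y^jw(x,0)$ in $x$ to degree $2N+1-2j$. Do the same for $q$, with $N-1$ in place of $N$. Taylor's theorem and \eqref{smooth} give
\begin{equation}\label{taylor}
|V-\tilde V|\les\kappa^{N-1}|\zeta|^{2N+2},\qquad|Q-\tilde Q|\les\kappa^N|\zeta|^{2N}\qquad\text{on }\BR(R\e).
\end{equation}
Let $r=c_1\kappa^{-1/2}$ with $c_1\le1$, and require $c\le c_1^2$, so that $R\e\le r$. By \eqref{model} and \eqref{taylor}, we can fix $c_1$ so small that $|\tilde V|\le\eta|\zeta|^2$ on $\BC(r)$ with $\eta=Cr\le\eta_0$, and $|V|\le|\zeta|^2/40$ on $\BR(R\e)$. We then take $c$ so small that $\Lambda=r^2\la$ meets the condition of Proposition~\ref{prop:local}.

Apply that proposition to $\tilde V,\tilde Q$. By \eqref{model}, $\alpha\les\kappa^{-1}$ and $\alpha'\les1$, so \eqref{loc0} gives the stated bounds on $b_k$ and $e_k$. Since $\kappa^2\le\kappa p\le\la$, we have $\Lambda\ge c_1^2\sqrt\la$. The exponential terms in \eqref{loc1} and \eqref{loc2} are therefore $\les\la^{-N}$, and
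\begin{equation}\label{step1}
\Big|\log Z(\tilde V,r)-\sum_{k=1}^{N-1}b_k\la^{-k}\Big|+\Big|\int\tilde Q\dd\mu_{\tilde V,r}-\sum_{k=0}^{N-1}e_k\la^{-k}\Big|\les\delta_N.
\end{equation}

\emph{Step 2: shrinking the ball.} By Lemma~\ref{lma:apriori} and the lower bound on $R$, which includes $R\ge12$,
\[
\mu_{\tilde V,r}(|\zeta|\ge R\e)\le2e^{2p-R^2p/5}\le2e^{-2Rp}\le\tfrac12\la^{-N-1}.
\]
As $|\tilde Q|\les\sqrt\kappa\le\la$, \eqref{step1} remains true with $R\e$ in place of $r$.

\emph{Step 3: restoring $V$ and $Q$.} For $0\le\theta\le1$ let $W_\theta=\tilde V+\theta(V-\tilde V)$ and $\mu_\theta=\mu_{W_\theta,R\e}$. Lemma~\ref{lma:apriori} and \eqref{moment} give $\int|\zeta|^{2m}\dd\mu_\theta\les(p/\la)^m$ for $m\le N+1$. By \eqref{taylor},
\[
\int|Q-\tilde Q|\dd\mu_0\les\delta_N,\qquad\la\int|V-\tilde V|\dd\mu_\theta\les\delta_N.
\]
We also have
\[
\pa_\theta\log Z(W_\theta,R\e)=-\la\int(V-\tilde V)\dd\mu_\theta,\qquad\pa_\theta\int Q\dd\mu_\theta=-\la\operatorname{Cov}_{\mu_\theta}(Q,V-\tilde V).
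\]
Both derivatives are $\mathcal O(\delta_N)$, because $|Q|\le1$. So \eqref{step1} holds with $(V,Q,R\e)$ in place of $(\tilde V,\tilde Q,r)$.

\emph{Step 4: the tail.} The hypotheses give $\la s\rho_1/2\ge Rp/4\ge3p+(N+\frac12)\log\la$. They also give $3p/c_0\le Rp/4$ and $\la c_0(R\e)^2/4\ge3Rp$. Since $3-\log16>1/5$, Lemma~\ref{lma:tail} yields $\CT(R\e)\le5e^{-p/5}\la^{-N}$. By Lemma~\ref{lma:apriori}, $\CT(R\e)/Z(V,R\e)\le10\la^{-N}$. We conclude by \eqref{glue}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TV}}\label{sec:TV}
Take $r$ as in the proof of Theorem~\ref{thm:main}. Pushforward by $\Psi$ does not increase total variation. By \eqref{glue} and \eqref{tailsmall}, it therefore suffices to prove
\begin{equation}\label{TVloc}
\TV(\mu_{V,r},T^{[N]}\#\gamma)\le\Lambda\Big(\frac{C(\nu+N)}\Lambda\Big)^{N+1}+Ce^{-c\Lambda},\qquad\Lambda=r^2\la\ge C(\nu+N),
\end{equation}
and then to simplify as at the end of that proof. The rescaling in the proof of Proposition~\ref{prop:local} preserves weights, and it turns $T^{[N]}$ into $r^{-1}T^{[N]}(r\,\cdot)$. So we may assume $r=1$ and $|V|\le\eta:=\eta_0$.

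Let $U,\chi$ be as in \eqref{Udef} and put $\omega(\zeta,h)=\max(8|\zeta|,\sqrt{2\chi})$. Suppose $f$ is holomorphic and bounded by $M$ on $\{\omega<a\}$. Cauchy's estimate for the function $\varsigma\mapsto f(\varsigma\zeta,\varsigma^2h)$ shows that the part of $f$ of weight $m$ is bounded by $M(\omega/a)^m$. If the parts of lower weight vanish, the Schwarz lemma gives the same bound for $f$ itself on $\{\omega<a\}$.

The solution $S_1$ of \eqref{ode} is holomorphic and bounded by $16\eta$ on $\{\omega<1\}$, and it vanishes at $(\zeta,h)=0$. The Taylor series of $U$ differs from $F$ by a multiple of $h^{N+1}$. Comparing \eqref{ode} with \eqref{formalS}, we see that $S_1-S^{[N]}$ has only parts of weight at least $2N+1$. It follows that $|S^{[N]}|\le16\eta\sum_{m\ge2}2^{-m}=8\eta$ on $\{\omega<1/2\}$. Cauchy's estimate then gives
\begin{equation}\label{lip}
\|\nabla S^{[N]}\|\le256\eta\le\tfrac12\quad\text{on }\{\omega<1/4\}.
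\end{equation}
For any matrix $A$ we have $|\Tr((\Sigma A)^m)|\le\nu\|A\|^m$. The logarithmic series thus gives $|\log\det(I+\Sigma\nabla S^{[N]})|\le\nu$ on $\{\omega<1/4\}$. Since $\nu|h|\le1/C_1$ there, the function $f=\CE[S^{[N]}]-U(1,0)$ is holomorphic and bounded by $1$ on this set.

By \eqref{flowid} and Lemma~\ref{lma:res}, $\CE[S_1]-U(1,0)$ is divisible by $h^{N+1}$. Near the origin $\|\nabla S_\theta\|\le1/2$, so the logarithm in \eqref{flowid} is given by the same series. By \eqref{Edef}, changing $S$ by terms of weight at least $2N+1$ changes $\CE[S]$ by terms of weight at least $2N+2$. Hence $f$ has no parts of weight below $2N+2$, and
\[
|f|\le(4\omega)^{2N+2}\quad\text{on }\{\omega<1/4\}.
\]

Now let $h=1/\la$, with $\la\ge C(\nu+N)$ so large that $\chi<1/32$. Write $\BR=\BR(1/32)$ and $T=T^{[N]}$. By \eqref{mgf} and \eqref{moment},
\begin{equation}\label{fint}
\int_{\BR}|f|\dd\gamma\le\big(C(\nu+N)/\la\big)^{N+1}.
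\end{equation}
By \eqref{lip}, $T$ maps $\BR$ diffeomorphically into $\BR(1)$ with positive Jacobian. Let $\delta=\log Z(V,1)-\la U(1,0)$. This quantity is bounded by \eqref{loc1}, since $\la U(1,0)=\sum_{k=1}^{N-1}b_k\la^{-k}$. For any Borel set $A$, \eqref{cov} and $e^a\ge1-|a|$ give
\[
\mu_{V,1}(A)\ge\int_{\BR\cap T^{-1}(A)}e^{\la f-\delta}\dd\gamma\ge(T\#\gamma)(A)-\gamma(\BR^c)-|\delta|-\la\int_{\BR}|f|\dd\gamma.
\]
Together with \eqref{mgf} and \eqref{fint}, this proves \eqref{TVloc}.\qed

\appendix

\section{Omitted proofs from Section~\ref{sec:end}}\label{app:tail}

\begin{proof}[Proof of Lemma~\ref{lma:apriori}]
Since $\int\la|\zeta|^2\dd\gamma=\nu\le3p$, the set $\{\la|\zeta|^2\le6p\}\subset\BR(r)$ has $\gamma$-measure at least $1/2$. On it $\la|W|\le p/5$, which gives the first bound. Next, $|\zeta|^2/5-W\le|\zeta|^2/4$. By \eqref{mgf} with $a=1/2$, the integral in the second bound is at most $2e^{p/5}e^{3p/2}\le2e^{2p}$.
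\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:tail}]
First consider the points of $D\setminus D_r$ with $\|u\|_{G,1}\le\rho_1$. They have the form $\Psi(\zeta)$ with $|\zeta|\ge r$. Since $V=\bar z\circ\Psi-\frac12|\zeta|^2$, \eqref{near} gives $V\ge-\frac12(1-c_0)|\zeta|^2$ there. We change variables as in \eqref{lift} and use \eqref{mgf} with $a=1-c_0/2$. These points contribute at most
\[
\int_{|\zeta|\ge r}e^{(1-c_0)\la|\zeta|^2/2}\dd\gamma\le e^{-\la c_0r^2/4}e^{\nu/c_0}.
\]

For the remaining points, \eqref{far} and $\e\le s$ give $\bar z(u)\ge\frac12s\rho_1+\frac12\e\|u\|_{G,1}$. Rotate $\bar x=G^{1/2}x$ so that $G^{1/2}H^{-1}G^{1/2}$ is diagonal, with entries $\sigma_1,\dots,\sigma_d$. Then $\sum_i\sigma_i\le p$ and
\[
\CZ^{-1}e^{-\la z}\dd u=\la e^{-\la\bar z}\dd t\prod_{i=1}^d\Big(\frac\la{2\pi\sigma_i}\Big)^{1/2}e^{-\la(\sigma_i^{-1}-1)\bar x_i^2/2}\dd\bar x_i.
\]
Let $J=\{i:\sigma_i\ge1/2\}$ and $m=|J|\le2p$. Bound $\|u\|_{G,1}$ below by the Euclidean norm of $v=((\bar x_i)_{i\in J},t)$. The integral over $\bar x_i$ with $i\notin J$ equals $(1-\sigma_i)^{-1/2}\le16^{\sigma_i}$. For the other variables we use
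\[
\int_{\R^{m+1}}e^{-a|v|}\dd v=(2/a)^{m+1}\pi^{m/2}\Gamma(\tfrac m2+1),\qquad a=\la\e/2,
\]
together with $\Gamma(\frac m2+1)\le p^{m/2}$. Their integral is
\[
\frac4\e\Big(\frac8p\Big)^{m/2}\Gamma(\tfrac m2+1)\prod_{i\in J}\sigma_i^{-1/2}\le\frac4\e\,4^m\le4\sqrt\la\prod_{i\in J}16^{\sigma_i}.
\]
So the remaining points contribute at most $4\sqrt\la\,16^pe^{-\la s\rho_1/2}$.
\end{proof}

\section{Proofs from Section~\ref{sec:gauss}}\label{app:gauss}

In the Gaussian case,
\begin{equation}\label{Vgauss}
V=\phi(x)-\tfrac12x^\top Bx+\tfrac12(\phi(x)+y)^2,\qquad\bar z(x,t)=\tfrac12x^\top(G-B)x+t+\tfrac12t^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
We check the hypotheses of Theorem~\ref{thm:main} with $g\equiv1$. We have $\pa_yw=1+\phi(x)+y$. For $\ell\ge3$, the product rule gives
\[
\|\nabla_x^\ell w(0)\|_G\le K^\ell\ell!+\frac12\sum_{i=2}^{\ell-2}\binom\ell iK^\ell i!\,(\ell-i)!\le(2K)^\ell\ell!.
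\]
So \eqref{analytic} holds with $2K$ in place of $K$.

Let $\rho_1=\min(\rho_0,1/(8K^3))$. On $\UG(\rho_1)$, the Taylor series of $\phi$ gives $|\phi(x)-\frac12x^\top Bx|\le2K^3\|x\|_G^3\le\frac14\|x\|_G^2$. Hence, for $u\in D$ with $\|u\|_{G,1}\le\rho_1$,
\[
\bar z(u)\ge\tfrac14\|x\|_G^2+(t-\phi(x))+\tfrac12t^2,\qquad t-\phi(x)\ge0.
\]
This proves \eqref{near} with $c_0=1/2$. It also shows that $\bar z(u)\ge\rho_1^2/4$ when $u\in D$ and $\|u\|_{G,1}=\rho_1$. The function $\bar z$ is convex with $\bar z(0)=0$, and $D$ is star-shaped. So \eqref{far} holds with $s=\rho_1/4$.
\end{proof}

For the two epigraphs below, $\CZ^{-1}\int_De^{-\la z}=\int e^{-\la V}\dd\gamma$ exactly. In each case $\la V$ has the law of a polynomial in $h=1/\la$ whose coefficients are nonnegative random variables with all moments finite. The logarithm of the integral is thus smooth in $h\ge0$. By Proposition~\ref{prop:gauss} at fixed $d$, its Taylor coefficients at $h=0$ are the $b_k$.

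\medskip
\noindent\textbf{Details from Example~\ref{ex:quart}.}
Under $\gamma$, the variables $X=\la\|x\|^2\sim\chi_d^2$ and $Y=\la y\sim\mathrm{Exp}(1)$ are independent. By \eqref{Vgauss},
\[
\la V=h\Big(\frac{X^2}{24}+\frac{Y^2}2\Big)+h^2\frac{X^2Y}{24}+h^3\frac{X^4}{1152}.
\]
We have $\E X^2=d(d+2)$, $\operatorname{Var}X^2=8d(d+2)(d+3)$, $\E Y^2=2$ and $\operatorname{Var}Y^2=20$. Therefore
\[
b_1=-\frac{d(d+2)}{24}-1,\qquad b_2=\frac{d(d+2)(d+3)}{144}+\frac52-\frac{d(d+2)}{24}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
(i) By \eqref{Vgauss}, $\la V=\frac h2W^2$, where $W=\frac14X+Y$ with independent $X\sim\chi_d^2$ and $Y\sim\mathrm{Exp}(1)$. Writing $\cum_k$ for the $k$th cumulant, we have
\[
(-1)^kb_k=\frac{\cum_k(W^2)}{2^kk!},\qquad\cum_m(W)=(m-1)!\,(1+2^{-m-1}d).
\]
The Leonov--Shiryaev formula \cite{LS} states that $\cum_k(W^2)=\sum_{\mathcal P}\prod_{A\in\mathcal P}\cum_{|A|}(W)$. The sum is over partitions $\mathcal P$ of $\{1,\dots,2k\}$ whose join with the pairing $\{1,2\},\dots,\{2k-1,2k\}$ has a single block. All terms are positive, so any one of them is a lower bound.

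The partition with one block gives $(-1)^kb_k\ge2^{-3k-1}d\,k^{k-1}$. The partition in which the odd indices form one block and the even indices are singletons gives $(-1)^kb_k\ge2^{-4k-1}d^{k+1}/k$. Hence
\[
(-1)^kb_k\ge\frac d{2k}\Big(\frac{\max(d,k)}{16}\Big)^k\ge d\Big(\frac{d+k}{64}\Big)^k.
\]
Since $\Rem_N-\Rem_{N+1}=b_N\la^{-N}$, \eqref{lb} follows.

(ii) Both sets are convex, and the hypotheses are immediate. By independence and Chernoff's bound,
\[
P_\la(D')/P_\la(D)=\mathbb P(\chi_d^2\le\la)\le\mathbb P(\chi_d^2\le d/2)\le(\sqrt e/2)^{d/2}\le e^{-d/11}.\qedhere
\]
\end{proof}

\end{document}
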